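\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{The exact threshold for hyperbolicity of the partition Jensen polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(d)$ be the least shift from which the partition Jensen polynomials of degree $d$ have only real roots. Larson and Wagner showed that $N(d)\le(3d)^{24d}(50d)^{3d^2}$. We show that even and odd shifts each have a sharp threshold, and we compute both with an error tending to zero. This gives a formula for $N(d)$ that is exact for almost all $d$ and within $2$ for all large $d$. We also find the proportion of non-real roots below the threshold. For every $d\ge2$ we prove $N(d)<\nu(d)+30\log d$, where $\nu(d)\sim6\pi^{-2}d^2\log^2d$ is the root of an elementary equation. This bound is sharp to within $O(\log d)$, and it confirms the values of $N(d)$ for $d\le32$ conjectured by Griffin, Ono, Rolen, and Zagier.
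\end{abstract}

\maketitle

\section{Introduction}
Given integers $d\ge1$ and $n\ge0$, the \textit{partition Jensen polynomial of degree $d$ and shift $n$} is
\[J^{d,n}_p(X):=\sum_{j=0}^d\binom dj p(n+j)X^j,\]
where $p(n)$ is the number of partitions of $n$. A real polynomial without non-real roots is called \textit{hyperbolic}. We write $N(d)$ for the least $N$ such that $J_p^{d,n}$ is hyperbolic whenever $n\ge N$.

Nicolas \cite{Ni}, and later DeSalvo and Pak \cite{DP}, showed that $N(2)=25$. Chen, Jia, and Wang \cite{CJW} found $N(3)=94$ and conjectured that $N(d)$ is always finite. Griffin, Ono, Rolen, and Zagier \cite{GORZ} proved this. By testing all $n\le50000$ they also obtained conjectural values of $N(d)$ for $d\le32$, and they suggested that the growth is polynomial. Larson and Wagner \cite{LW} determined $N(3)$ independently, proved $N(4)=206$ and $N(5)=381$, and gave the bound $N(d)\le(3d)^{24d}(50d)^{3d^2}$.

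Here we give a formula for $N(d)$. For $d\ge2$ and real $n\ge0$, put
\[c:=\tfrac23\pi^2,\qquad m:=d+1,\qquad y:=n+\tfrac d2-\tfrac1{24},\qquad \mu:=\sqrt{cy},\]
and define $u\in(0,1)$ and $w:=u^2$ by
\begin{equation}\label{u}
\mu=\frac{m(1+w)\sqrt{1-w}}{w}.
\end{equation}
With $D:=4-3w+w^2$, let
\begin{equation}\label{H}
H:=m\Big(1+\frac1w\Big)-\frac\mu2-d\log\frac{6m^2(1+w)^2}{\pi^2u^3}+\log\frac{2\,d!\,(1-w)}{D^{1/4}\sqrt{\pi m(1+w)}}.
\end{equation}
By Lemma \ref{Hlem}, there is exactly one real $n=\nu(d)$ with $w<1/4$ and $H=0$, and $\nu(d)\sim6\pi^{-2}d^2\log^2d$. This is the main term. The correction to it oscillates with $d$, and involves
\begin{align*}
\Theta&:=\frac{\pi d}2+mu-\arctan u-\frac12\arctan\frac u{2-w},\qquad
\kappa:=\frac{6(1+w)^2\sqrt{1-w}}{\pi^2w\,(2\sqrt{1-w}-1-w)},\\
Q(x)&:=\frac{2-w+w^2}{2D}\,x^2-\frac{u(4-7w+5w^2)}{2D^2}\,x+a+b,
\end{align*}
where
\begin{align*}
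a&:=\frac{64-120w+138w^2-125w^3+60w^4-6w^5-w^6}{12D^3}-\frac{w(12-9w+8w^2-3w^3)}{2(1+w)D^2},\\
b&:=\frac{2w}{(1+w)\sqrt{1-w}}-\frac{\pi^4w^2}{216(1+w)^4}\Big(w+3\Big(1-\frac{1+w}{2\sqrt{1-w}}\Big)^2\Big).
\end{align*}
Evaluating all of these at $n=\nu(d)$, we set
\[t_\epsilon(d):=\nu(d)-\kappa\min_{k\not\equiv\epsilon\ (\mathrm{mod}\ 2)}Q(\Theta-k\pi)\qquad(\epsilon=0,1).\]
As $d\to\infty$ we have $\kappa\sim12\pi^{-2}\log d$ and $Q(x)\to\frac14x^2+\frac1{12}$.

\begin{Thm}\label{main}
There is an absolute constant $C$ with the following property. Let $d\ge2$ and $n\ge0$ be integers with $n\equiv\epsilon\pmod2$. Then $J_p^{d,n}$ is hyperbolic if $n>t_\epsilon(d)+C\frac{\log d}d$, and is not hyperbolic if $n<t_\epsilon(d)-C\frac{\log d}d$.
\end{Thm}

\begin{Thm}\label{exact}
Let $n_\epsilon(d)$ be the largest integer below $t_\epsilon(d)$ that is congruent to $\epsilon$ modulo $2$. Then
\begin{equation}\label{formula}
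N(d)=1+\max\{n_0(d),n_1(d)\}
\end{equation}
for all but $O(B^{9/10}\log B)$ of the integers $d\le B$. For every large $d$, the two sides differ by at most $2$. The limit points of $(\nu(d)-N(d))/\log d$ form the interval $[\pi^{-2},\pi^{-2}+\frac34]$.
\end{Thm}

\begin{rmk}
We do not obtain \eqref{formula} for every $d$, because Theorem \ref{main} leaves a shift undecided when it is extremely close to $t_\epsilon(d)$. The table compares approximate values of $\nu$ and $t:=\max\{t_0,t_1\}$ with the values of $N$ listed in \cite{GORZ}.
\[\begin{array}{c|ccccccccc}
d&2&3&4&5&6&7&8&16&32\\\hline
\nu&29.6&96.7&212.6&383.7&614.8&909.9&1272.6&6924.6&35631.7\\
t&25.8&93.8&207.1&381.6&609.3&907.1&1269.4&6918.1&35626.3\\
N&25&94&206&381&610&908&1269&6917&35627
\end{array}\]
Formula \eqref{formula} is correct in these cases except for $d=4$ and $d=16$, where $t$ lies just above an integer.
\end{rmk}

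The same method shows how the roots leave the real line as $n$ decreases.

\begin{Thm}\label{count}
Fix $\xi\ge0$. If $d\to\infty$ and $\nu(d)-n=(12\pi^{-2}\xi^2+o(1))\,d^2\log d$, then the proportion of non-real roots of $J_p^{d,n}$ tends to
\[\frac4\pi\int_0^{\min\{\xi,1\}}\sqrt{1-s^2}\,ds.\]
\end{Thm}

Our last result has explicit constants and holds in every degree. By Theorem \ref{exact}, it is sharp to within $O(\log d)$.

\begin{Thm}\label{general}
For every $d\ge2$, we have $N(d)<\nu(d)+30\log d$.
\end{Thm}

\begin{rmk}
The function $N$ is nondecreasing (see the proof of Theorem \ref{main}), so $N(d)<36000$ for $d\le32$. Together with the computation in \cite{GORZ}, this proves all the values conjectured there.
\end{rmk}

The proofs compare the first two terms of Rademacher's series. Odlyzko \cite{O} used this comparison for the finite differences $(-1)^dJ_p^{d,n}(-1)$, which he showed to be positive from a point asymptotic to $6\pi^{-2}d^2\log^2d$; see also \cite{A,KK}. Iskander and Jain \cite{IJ} proved that the first term alone gives hyperbolic Jensen polynomials. We need to know how small their oscillations can be. To this end we derive an exact second-order differential equation for a close approximation, and apply Sonin's method \cite[\S7.31]{Sz}. Testing signs at the critical points of a model polynomial is a classical device, used recently by Holland \cite{Ho} for the Jensen polynomials of Riemann's $\xi$-function.

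Section 2 reduces the problem to the size of these oscillations and locates the smallest ones. Section 3 computes their size. Theorems \ref{main}--\ref{count} are proved in Section 4, and Theorem \ref{general} in Section 5.

\section{Rademacher's series and a differential equation}

We first record the properties of $H$ that we need. By \eqref{u}, $w$ decreases as $n$ increases.

\begin{Lemma}\label{Hlem}
For $w\le1/4$ we have
\begin{equation}\label{slope}
0<\frac{dH}{dn}-\frac1{m\kappa}\ll\frac1{\mu^2},\qquad\frac1{m\kappa}=\frac c{2\mu}\Big(\frac{\sqrt{1-w}}{1+w}-\frac12\Big)>0.
\end{equation}
In this range $H$ has exactly one zero. At that zero $w<1/8$ if $d\ge6$, and $1/w\sim2\log d$ as $d\to\infty$.
\end{Lemma}

\begin{proof}
Up to a term depending only on $d$, we have $H=mh_0-\mu/2+h_1$, where
\[h_0=\tfrac1w-2\log(1+w)+\tfrac32\log w,\qquad h_1=\tfrac32\log(1+\tfrac1w)+\log(1-w)-\tfrac14\log D.\]
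Now \eqref{slope} follows from $d\mu/dn=c/(2\mu)$ and
\[\frac{d\mu}{dw}=-\frac{\mu(2-w+w^2)}{2w(1-w^2)},\qquad h_0'=-\frac{2-w+w^2}{2w^2(1+w)},\qquad0<-h_1'\ll\frac1w.\]
Clearly $H\to\infty$ as $w\to0$. Using $d!\le(m/2)^d$, we find $H<2.84m-d\log(15m)-1<0$ at $w=1/4$. For $d\ge6$ we likewise find $H<4.8m-d\log(34m)-1<0$ at $w=1/8$. Finally, with $L=1/w$, Stirling's formula gives
\begin{equation}\label{stirling}
\frac Hm=\frac L2-\frac32\log L-\log\frac{6m}{\pi^2}-\frac14+O\Big(\frac1L+\frac{\log(mL)}m\Big),
\end{equation}
so $L\sim2\log d$ at the zero.
\end{proof}

\emph{In the rest of this section and in Section 3, $n$ is an integer, $d\ge6$, and $w\le1/8$.} Put
\[\lambda:=\frac\mu2,\qquad\sigma_0:=\frac{m(1-w)}{2w},\qquad\tau:=\frac{2u}{1-w}.\]
Then $\mu\ge8.41m$, $3.5m\le\sigma_0\le\lambda$, $\tau<1$, and $\sqrt{c(n-1/24)}\ge\mu-1\ge8.2m$.

Consider the entire function
\[F(z):=\frac{\sqrt z\cosh\sqrt z-\sinh\sqrt z}{z^{3/2}}=\frac13\prod_{l\ge1}\Big(1+\frac z{j_l^2}\Big),\]
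where the $j_l>l\pi$ are the positive zeros of the Bessel function of order $3/2$. It satisfies $4zF''+10F'=F$. For $z>0$ it is log-concave, and $0<F'/F\le1/(2\sqrt z)$.

\begin{Thm}[Rademacher \cite{R}]
For $n\ge1$,
\[p(n)=\frac c{2\sqrt3}\sum_{k\ge1}\frac{A_k(n)}{k^{5/2}}F\Big(\frac{c(n-1/24)}{k^2}\Big),\]
where $A_1(n)=1$, $A_2(n)=(-1)^n$, and $|A_k(n)|\le k$.
\end{Thm}

Write $(-1)^n\rho(n)$ for the part of the sum with $k\ge2$. We have $\sum_{k\ge3}k^{-3/2}<1.26$, and $1-1/s\le2s^2e^{-s}F(s^2)\le1$ for $s>0$. Hence
\begin{equation}\label{tail}
\Big|\frac{\rho(n)}{2^{-5/2}F(s^2/4)}-1\Big|\le17e^{-s/6}\qquad\text{if }s=\sqrt{c(n-1/24)}\ge50.
\end{equation}
For each of $n,\dots,n+d$, the right side is below $0.01/m$. Let $\phi(\zeta):=F(\mu^2(1-\zeta))$ and $\zeta_j:=(d/2-j)/y$. Then
\begin{equation}\label{split}
\frac{2\sqrt3}c\,e^{d\sigma/(2y)}J_p^{d,n}(-e^{-\sigma/y})=M(\sigma)+(-1)^nG(\sigma),
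\end{equation}
where
\[M(\sigma):=\sum_{j=0}^d(-1)^j\binom dje^{\sigma\zeta_j}\phi(\zeta_j),\qquad G(\sigma):=\sum_{j=0}^d\binom dje^{\sigma\zeta_j}\rho(n+j)>0.\]
We call an interval between consecutive real zeros of $M$ a \textit{lobe}. Its \textit{sign} is the sign of $M$ on it, and its \textit{height} is the maximum of $|M|/G$ on it.

\begin{Lemma}\label{lobes}
Suppose that $M$ has $d$ distinct real zeros. Then the number of non-real roots of $J_p^{d,n}$ is twice the number of lobes of sign $(-1)^{n+1}$ and height less than $1$.
\end{Lemma}

\begin{proof}
The real roots of $J_p^{d,n}$ are negative, so by \eqref{split} they correspond to the solutions of $(-1)^{n+1}M/G=1$. If $\sigma_1,\dots,\sigma_d$ are the zeros of $M$, then $M$ is a constant multiple of $\prod_i\sinh\frac{\sigma-\sigma_i}{2y}$. Also $\log G$ is convex. Thus $\log(|M|/G)$ has negative second derivative away from the $\sigma_i$.

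A lobe of sign $(-1)^{n+1}$ therefore contains two solutions, with multiplicity, if its height is at least $1$, and none otherwise. By \eqref{tail}, $|M|/G$ has finite limits greater than $1$ at $\pm\infty$. It is therefore monotone on the two unbounded intervals, and such an interval contains one simple solution if its sign is $(-1)^{n+1}$. Each $\sigma_i$ is an endpoint of exactly one interval of that sign, so the count follows.
\end{proof}

The function $G$ is nearly constant in the range that matters.

\begin{Lemma}\label{G}
Let $G_0:=2^{d-3/2}e^{\mu/2}\mu^{-2}$. For $0<\sigma\le3\lambda$, we have $G(\sigma)\le G_0e^{0.2/m}$ and
\[G(\sigma)=G_0\exp\Big(-\frac2\mu+\frac{m(\sigma-\mu/4)^2}{8y^2}+O(m^{-2})\Big).\]
\end{Lemma}

\begin{proof}
By log-concavity and Taylor's theorem, $F(\mu^2(1-\zeta_j)/4)=F(\mu^2/4)e^{-\sigma_*\zeta_j-\delta_j}$. Here $0<\sigma_*\le\mu/4$, $\sigma_*=\mu/4+O(1)$, and $0\le\delta_j\ll\mu\zeta_j^2$. Moreover
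\[\sum_j\binom dje^{(\sigma-\sigma_*)\zeta_j}=\Big(2\cosh\frac{\sigma-\sigma_*}{2y}\Big)^d\le2^d\exp\frac{\pi^4d}{8\mu^2}\le2^de^{0.18/m}.\]
With \eqref{tail}, this gives the inequality. For the asymptotic formula, note that $(\sigma-\sigma_*)\zeta_j\ll1$ and $2^{-d}\sum_j\binom dj\delta_j\ll\mu d/y^2\ll m^{-2}$.
\end{proof}

We will approximate $y^dM$ by $P:=P_d$, where the polynomials $P_k$ are defined by
\[e^{\sigma\zeta}\phi(\zeta)=\sum_{k\ge0}P_k(\sigma)\frac{\zeta^k}{k!}.\]
Note that $P_k'=kP_{k-1}$. For $\sigma>0$, let $\psi(\zeta):=e^{-\sigma\zeta}(1-\zeta)^{3/2}\phi(\zeta)$ and
\[W_k:=\int_0^1\zeta^k\psi(\zeta)\,d\zeta,\qquad\omega_k:=\frac{W_k}{W_{k-1}},\qquad T_k:=\frac k{\omega_k}.\]
Integration by parts shows that $T_k$ is the mean of $-\psi'/\psi$ with respect to the weight $\zeta^k\psi$. Since $-\psi'/\psi$ is increasing and exceeds $\sigma$, we get $\sigma\le T_k\le T_{k+1}$. The Cauchy--Schwarz inequality gives $\omega_k\le\omega_{k+1}$, and $dW_k/d\sigma=-W_{k+1}$. Hence, for $k\ge1$,
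\begin{equation}\label{mom}
\sigma\le T_k\le T_{k+1},\qquad0\le\frac{T_k'}{T_k}=-\frac{\omega_k'}{\omega_k}=\omega_{k+1}-\omega_k\le\frac1{T_k}.
\end{equation}

\begin{Lemma}\label{ode}
For $\sigma>0$ and $k\ge2$, we have $P_k''-\beta_kP_k'+q_kP_k=0$, where
\[\beta_k:=1+\frac{2k+1/2}\sigma-\frac{\lambda^2}{\sigma^2}-\omega_k,\qquad q_k:=\frac{kT_{k-1}}{\sigma^2}.\]
Moreover,
\begin{equation}\label{alpha}
\alpha_k:=\frac{\sigma^2\beta_{k+1}}{T_k}=2\sigma+k+\frac32-T_{k-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal Df:=(1-\zeta)f''-\frac52f'-\lambda^2f$. Then $\mathcal D\phi=0$, so
\[(1-\zeta)^{3/2}\phi\,\mathcal Df=\big((1-\zeta)^{5/2}(f'\phi-f\phi')\big)'.\]
Put $\mathcal L\Pi:=e^{\sigma\zeta}\mathcal D(e^{-\sigma\zeta}\Pi)$. It follows that $\int_0^1\psi\,\mathcal L\Pi\,d\zeta=0$ whenever the Wronskian of $e^{-\sigma\zeta}\Pi$ and $\phi$ vanishes at $0$. With $S_k:=\sigma^2+(2k+\frac52)\sigma-\lambda^2$, we have
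\[\mathcal L\zeta^k=k(k-1)\zeta^{k-2}-k(2\sigma+k+\tfrac32)\zeta^{k-1}+S_k\zeta^k-\sigma^2\zeta^{k+1}.\]
Taking $\Pi=\zeta^k$ and dividing by $kW_{k-1}$ gives \eqref{alpha}. Next take $\Pi=\sum_{j<k}P_j\zeta^j/j!$. Since $\mathcal L$ annihilates the full series,
\[k!\,\mathcal L\Pi=-k(k-1)P_k\zeta^{k-2}+(S_{k-1}P_k'-\sigma^2P_k'')\zeta^{k-1}-\sigma^2P_k'\zeta^k.\]
Integrating against $\psi$ gives the differential equation.
\end{proof}

Write $\beta=\beta_d$ and $q=q_d$. Following Sonin, let $R:=(P^2+P'^2/q)^{1/2}$, so that $R=|P|$ at the critical points of $P$. Define a continuous angle $\vartheta$ by $P=R\cos\vartheta$ and $P'=-\sqrt q\,R\sin\vartheta$. With $\gamma:=\beta-q'/(2q)$, the differential equation becomes
\begin{equation}\label{prufer}
(\log R)'=\gamma\sin^2\vartheta,\qquad\vartheta'=\sqrt q+\gamma\sin\vartheta\cos\vartheta.
\end{equation}
From \eqref{mom} we obtain
\begin{equation}\label{gamma}
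\frac12\le\sigma\gamma-\sigma\beta\le1,\qquad1+\frac{\lambda^2}{\sigma^2}-\frac d\sigma\le(\sigma\beta)'\le1+\frac{\lambda^2}{\sigma^2}.
\end{equation}

\begin{Lemma}\label{sonin}
The following hold.
\begin{enumerate}
\item[(i)] We have $-\frac32\le\sigma_0\beta(\sigma_0)\le-\frac12$, $q(\sigma_0)\le\tau^2$, and $|T_{d-1}(\sigma)-m/w|\le1+|\sigma-\sigma_0|$.
\item[(ii)] The function $R$ is nonincreasing on $(0,\sigma_0-1]$ and nondecreasing on $[\sigma_0+1,3\lambda]$. On $(0,3\lambda]$ it is at least $e^{-1/(7m)}R(\sigma_0)$.
\item[(iii)] The polynomial $P$ has $d$ simple zeros, all in $(0,3\lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\sigma=\sigma_0$ and $T:=m/w=2\sigma+m$. By \eqref{u}, $\lambda^2=(1-w)\sigma^2+2m\sigma$, so $\sigma\beta_k=\sigma(w-\omega_k)+2(k-m)+\frac12$. The case $k=d$ of \eqref{alpha} reads
\begin{equation}\label{T}
T_{d-1}=T+\frac12-\frac\sigma{T_d}\Big(\sigma(w-\omega_m)+\frac12\Big).
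\end{equation}
If $\omega_m>w$, this would give $T_{d-1}>T>T_m$, contrary to \eqref{mom}. So $\omega_m\le w$, and then $T_{d-1}\le T+\frac12$. Consequently $q\le mT/\sigma^2=\tau^2$, and
\[0\le w-\omega_m\le w-\omega_d\le w-\omega_{d-1}\le\frac{2+w/2}{T+1/2}\le\frac1\sigma.\]
This gives the bounds for $\beta$, and \eqref{T} now gives $T_{d-1}\ge T-1$. For other $\sigma$, use $0\le T_{d-1}'\le1$.

(ii) On $(0,3\lambda]$ we have $(\sigma\beta)'\ge1$ by \eqref{gamma}. Thus $\sigma\gamma\ge\sigma-\sigma_0-1$ to the right of $\sigma_0$, and $\sigma\gamma\le\sigma-\sigma_0+\frac12$ to the left. By \eqref{prufer}, this proves the monotonicity. It also shows that $\log R$ falls at most $1/(2\sigma_0)\le1/(7m)$ below its value at $\sigma_0$.

(iii) We have $P=\phi(d/d\sigma)\sigma^d$, and $\phi(\zeta)=\phi(0)\prod_l(1-\epsilon_l\zeta)$ with all $\epsilon_l>0$. Each operator $1-\epsilon_l\,d/d\sigma$ preserves hyperbolicity, and the coefficients of $P$ alternate strictly in sign. So the zeros are positive, and they are simple by Lemma \ref{ode}.

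To the right of the largest zero there is a point where $P'/P=\frac12$. Since $(P'/P)'<0$, the differential equation gives $\beta<\frac12+2q$ there. For $\sigma\ge3\lambda$, however, we have $\beta\ge\frac89$, while $T_{d-1}\le2\sigma$ by (i) and hence $q\le\frac16$. That point therefore lies below $3\lambda$.
\end{proof}

\begin{Lemma}\label{transfer}
For $0<\sigma\le3\lambda$, we have
\[|y^dM-P|\le\frac R{7m}\qquad\text{and}\qquad y^dM=P+\frac d{24y^2}P_{d+2}+O\Big(\frac R{m^2}\Big).\]
The function $M$ has $d$ distinct real zeros, and each lobe contains exactly one critical point of $P$.
\end{Lemma}

\begin{proof}
Lemma \ref{ode} gives $P_{k+1}=\alpha_kP_k-(k\sigma^2/T_k)P_{k-1}$. The two expressions in \eqref{alpha} show that
\[-\lambda\le\max\{-\lambda^2/T_{k-1},-T_{k-1}\}\le\alpha_k\le3\lambda+k+\tfrac32.\]
Since $|P_{d-1}|\le\sqrt q\,R/d$, we get $|P_{d+1}|\le(3\lambda+d+\frac32+\sqrt{3d\lambda})R\le4.2\lambda R$. Using $k\sigma^2/T_k\le3k\lambda$, induction then gives
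\[|P_{d+j}|\le R\prod_{0\le i<j}(4.2\lambda+2i).\]

Now $M$ is a $d$th central difference of $e^{\sigma\zeta}\phi(\zeta)$ with step $1/y$. If $V$ is a sum of $d$ independent uniform variables on $[-\frac12,\frac12]$, it follows that
\[y^dM=\sum_{j\text{ even}}\frac{\mathbb E(V^j)}{j!\,y^j}P_{d+j}.\]
We have $\mathbb E(V^2)=d/12$ and $|V|\le d/2$, so $\mathbb E(V^j)\le(d/2)^j/(3d)$ for $j\ge2$. The $j$th term is then at most
\[\frac R{3d}\prod_{0\le i<j}\frac{(2.1\lambda+i)d}{(i+1)y}\le\frac{0.83R}{3m}(0.42)^{j-1}\]
in absolute value. Summing over even $j\ge2$ gives the first estimate. The second follows in the same way from $\mathbb E(V^j)\le(d/2)^j/(3d^2)$ for $j\ge4$.

Finally, $M$ and $P$ have the same sign at the $d-1$ critical points of $P$ and near $\pm\infty$. These signs alternate, and $M$ has at most $d$ real zeros.
\end{proof}

\section{The size of the smallest oscillations}

We now evaluate $P$ near $\sigma_0$. For real $v$, let
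\[Z:=1+(u+i)v+\tfrac12iuv^2=(1+\eta_+v)(1+\eta_-v),\qquad\eta_\pm:=\tfrac12\big(u+i(1\pm\sqrt{1-w})\big),\]
and let $g(v):=\frac12v^2-(u+i)v+\log Z$, with $g(0)=0$. Then $g'(0)=0$ and $g''(0)=\Delta:=2-w-iu$, where $|\Delta|^2=D$. Write
\[\langle f\rangle:=\sqrt{\frac{m\Delta}{2\pi}}\int_{-\infty}^\infty e^{-mg(v)}f(v)\,dv,\qquad K:=\frac{d!\,u\,e^{m(1+1/w)}}{\mu^2\tau^m}\sqrt{\frac2{\pi m(1+w)|\Delta|}}.\]
The definition \eqref{H} says exactly that $e^H=K/(y^dG_0)$. By Lemmas \ref{G} and \ref{transfer}, the lobe containing a critical point $\sigma$ of $P$ has height at least
\begin{equation}\label{height}
\frac{R(\sigma)}K\,e^{H-0.4/m}.
\end{equation}

\begin{Lemma}\label{integral}
If $\sigma=\sigma_0+x/\tau>0$, then $P(\sigma)=K\Re(e^{-i\Theta}Y(x))$, where
\[Y(x):=\frac1{1+iu}\Big\langle e^{ixZ}\Big(1+\frac{iu}Z+\frac{ux}m\Big)\Big\rangle.\]
Moreover, $|Z|^2\ge1-w$ and $\Re g(v)\ge\frac12(1-w)v^2$ for all real $v$.
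\end{Lemma}

\begin{proof}
With $\zeta=1-r^2$, we have $\phi=-2\mu^{-2}\frac d{d\zeta}\frac{\sinh\mu r}{\mu r}$. We integrate by parts in Cauchy's formula and change variables to $r$. This expresses $P_{k-1}/(k-1)!$ as $-2\mu^{-3}$ times the sum of the residues of $e^{\sigma\zeta+\mu r}(\sigma-k/\zeta)\zeta^{-k}$ at $r=\pm1$. Hence
\begin{equation}\label{cauchy}
\frac{P_{k-1}(\sigma)}{(k-1)!}=-\frac2{\pi\mu^3}\Im\int e^{\sigma\zeta+\mu r}\Big(\sigma-\frac k\zeta\Big)\frac{dr}{\zeta^k},
\end{equation}
where the path is any horizontal line in the lower half-plane, from left to right. On the line $r=(1-iu+uv)/\sqrt{1-w}$ we have $\zeta=i\tau Z$ and
\[\sigma_0\zeta+\mu r=m\Big(1+\frac1w-iu+(u+i)v-\frac{v^2}2\Big),\qquad\sigma-\frac m\zeta=\sigma_0\Big(1+\frac{iu}Z+\frac{ux}m\Big).\]
Taking $k=m$ gives the formula.

Next, $|Z|^2=1-w+(u+v+uv^2/2)^2$. It remains to show that $\log|Z|\ge uv-wv^2/2$. For $v\ge0$ this follows from $|Z|\ge1+uv$. For $v<0$, put $s=-uv$. If $s\le1$, then
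\[|Z|^2=(1-s)^2+\frac{s^2(2-s)^2}{4w}\ge1-2s+2s^2\ge e^{-2s}.\]
If $s\ge1$, then $|Z|^2\ge1-w\ge e^{-2s}$.
\end{proof}

\begin{Lemma}\label{explicit}
We have $R(\sigma_0)\ll K$, and $R\ge e^{-4.3/m}K$ on $(0,3\lambda]$.
\end{Lemma}

\begin{proof}
We first claim that
\begin{equation}\label{ej}
|\langle Z^j\rangle-1|\le\frac{0.65+1.56|j|}m\qquad(j=0,\pm1).
\end{equation}
Write $e^{-mg}Z^j=e^{-m\Delta v^2/2}e^U$, where $U=-m(g-\frac12\Delta v^2)+j\log Z$. Since $\Im\eta_\pm=|\eta_\pm|^2$, we have $|1+\eta_\pm v|\ge|\eta_\pm|$. So $\log(1+\eta_\pm v)$ differs from its Taylor polynomial of degree $k-1$ by at most $|\eta_\pm|^{k-1}|v|^k/k$. Here $|\eta_+|^2+|\eta_-|^2=1$ and $|\eta_+|+|\eta_-|=\sqrt{1+u}$. Also $|Z'|^2\le w+|Z|^2$, which gives $|Z'/Z|\le1.07$. Therefore
\[|U|\le\tfrac13m|v|^3+1.07|jv|,\qquad\tfrac12|U(v)+U(-v)|\le\tfrac14mv^4+0.59|j|v^2.\]

By Lemma \ref{integral} and the identity $|e^{-g}Z|=e^{uv-v^2/2}$, we have $|e^{-mg}Z^j|\le1.07e^{-3mv^2/8}$. Also $\Re\Delta\ge\frac{15}8$. Put $\chi=\frac34+\frac98s$. From $e^U-1-U=U^2\int_0^1se^{(1-s)U}ds$ we get
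\[|e^{-m\Delta v^2/2}(e^U-1-U)|\le1.07\,|U|^2\int_0^1se^{-\chi mv^2/2}\,ds.\]
The odd part of $U$ integrates to zero against the Gaussian, and $|\Delta|\le2$. Thus
\begin{align*}
m|\langle Z^j\rangle-1|&\le\sqrt2\Big(\tfrac34(\tfrac8{15})^{5/2}+0.59|j|(\tfrac8{15})^{3/2}\Big)\\
&\qquad+1.07\sqrt2\int_0^1s\Big(\tfrac53\chi^{-7/2}+2.14|j|\chi^{-5/2}+1.15|j|\chi^{-3/2}\Big)ds.
\end{align*}
The integrals of $s\chi^{-7/2}$, $s\chi^{-5/2}$, and $s\chi^{-3/2}$ are less than $0.17$, $0.22$, and $0.3$. This proves \eqref{ej}.

Now $Y(0)=\langle1+iu/Z\rangle/(1+iu)$ and $Y'(0)=i\langle Z+iu(1-\frac1m)\rangle/(1+iu)$, and $u/|1+iu|\le\frac13$. So $|Y(0)-1|\le1.39/m$ and $|Y'(0)-i|\le2.76/m$. At $\sigma_0$, the vector $(P,P'/\tau)/K$ is therefore within $3.1/m$ of a unit vector. Lemma \ref{sonin}(i) gives $(1-3.1/m)K\le R(\sigma_0)\ll K$. Since $1-3.1/m\ge e^{-4.1/m}$ for $m\ge7$, Lemma \ref{sonin}(ii) completes the proof.
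\end{proof}

For the exact thresholds we need one more term.

\begin{Lemma}\label{expand}
There is a quadratic polynomial $E(x)$, with bounded coefficients depending only on $u$, such that $\Re E(x)=Q(x)-b$ for real $x$ and the following holds. As $d\to\infty$, uniformly for $w\le1/8$ and for $x$ in any fixed bounded interval, at $\sigma=\sigma_0+x/\tau$ we have
\begin{align*}
P/K&=\Re\Big(e^{i(x-\Theta)}\Big(1+\frac{E(x)}m\Big)\Big)+O(m^{-2}),\\
e^{-H}M/G&=\Re\Big(e^{i(x-\Theta)}\Big(1+\frac{E(x)+b}m\Big)\Big)+O(m^{-2}).
\end{align*}
\end{Lemma}

\begin{proof}
Put $z=iu$ and $f(v)=e^{ix(Z-1)}(1+z/Z)/(1+z)$. Both $f$ and $g$ are analytic and uniformly bounded near $v=0$, and $|f|\le e^{O(1+v^2)}$ on the real line. By the lower bound for $\Re g$, Laplace's method applies uniformly. It gives $Y(x)=e^{ix}(1+E(x)/m+O(m^{-2}))$, where
\[E(x)=\frac{ux}{1+z}+\frac{f''}{2\Delta}-\frac{f'g'''}{2\Delta^2}-\frac{g''''}{8\Delta^2}+\frac{5(g''')^2}{24\Delta^3}.\]
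Here $\Delta=2-z+z^2$, and the derivatives at $0$ are
\begin{gather*}
g'''=-i(2-3z+3z^2-2z^3),\qquad g''''=-3(2-4z+5z^2-4z^3+2z^4),\\
f'=i(1-z)\Big(ix-\frac z{1+z}\Big),\qquad f''=(1-z)^2x^2+ixz+\frac{2ixz(1-z)^2-z(2-3z+2z^2)}{1+z}.
\end{gather*}
Substituting, we obtain
\begin{align*}
E(x)&=\frac{(1-z)^2}{2\Delta}x^2-\frac{2-3z+5z^2-4z^3+2z^4}{2\Delta^2}\,ix\\
&\qquad+\frac{16-30z+39z^2-23z^3+12z^4+6z^5-2z^6}{24\Delta^3}-\frac{z(2-3z+3z^2)}{2(1+z)\Delta^2}.
\end{align*}
The real parts of these four terms are the first two terms of $Q$ and the two terms of $a$. This proves the first formula.

The same argument, applied to \eqref{cauchy} with $k=m+2$, gives
\[P_{d+2}=-w\sigma_0^2K\big(\cos(x-\Theta)+O(1/m)\big).\]
The second formula now follows from Lemmas \ref{G} and \ref{transfer}, because
\[b=\frac{2m}\mu-\frac{m^2}{24y^2}\Big(w\sigma_0^2+3\Big(\sigma_0-\frac\mu4\Big)^2\Big).\qedhere\]
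\end{proof}

\begin{Lemma}\label{least}
As $d\to\infty$, uniformly for $w\le1/8$, the least height of a lobe of sign $(-1)^{n+1}$ is
\[\exp\Big(H+\frac{Q^*}m+O(m^{-2})\Big),\qquad\text{where }Q^*:=\min_{k\not\equiv n\ (\mathrm{mod}\ 2)}Q(\Theta-k\pi)=O(1).\]
\end{Lemma}

\begin{proof}
We use the coordinate $x=\tau(\sigma-\sigma_0)$ and put $x_k=\Theta-k\pi$. Suppose that $x_k$ is bounded. By Lemma \ref{expand}, $M$ has sign $(-1)^k$ on $[x_k-1,x_k+1]$ and the opposite sign at $x_k\pm\pi$. On $[x_k-\pi,x_k+\pi]$, the maxima of $(-1)^kP$ and $(-1)^kM/G$ are attained at $x_k+o(1)$, and they equal
\begin{equation}\label{max}
K\exp\Big(\frac{\Re E(x_k)}m+O(m^{-2})\Big)\qquad\text{and}\qquad\exp\Big(H+\frac{Q(x_k)}m+O(m^{-2})\Big).
\end{equation}
The first is the value of $R$ at a critical point of $P$. The second is the height of the lobe containing $x_k$.

Let $Q_0$ be the supremum of $Q(x)$ over $|x|\le\pi$ and $w\le1/8$, so that $Q^*\le Q_0$. The leading coefficient of $Q$ is at least $\frac14$. We can therefore fix $C_1\ge2$ such that both $Q(x)$ and $\Re E(x)$ exceed $Q_0+1$ when $|x|\ge C_1$.

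By Lemmas \ref{explicit} and \ref{expand}, a critical point of $P$ with $|x|\le C_1+2\pi$ lies within $o(1)$ of some $x_k$. Its lobe is thus covered by \eqref{max}. Any other critical point lies beyond one that is close to an $x_k$ with $C_1\le|x_k|\le C_1+\pi$. By the monotonicity of $R$, together with \eqref{max} and \eqref{height}, its lobe has height at least $\exp(H+(Q_0+\frac12)/m)$. Such lobes do not affect the minimum.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{exact}, and \ref{count}}

\begin{proof}[Proof of Theorem \ref{main}]
Since each $N(d)$ is finite, we may enlarge $C$ and assume that $d$ is large. Suppose first that $w\le1/8$. By Lemmas \ref{lobes}, \ref{transfer}, and \ref{least}, $J_p^{d,n}$ is hyperbolic exactly when a quantity of the form
\begin{equation}\label{crit}
mH+Q^*+O(1/d)
\end{equation}
is nonnegative.

Let $|n-\nu(d)|\le\log^2d$, and let $\kappa\asymp\log d$ be evaluated at $\nu(d)$. By \eqref{slope}, $mH=(n-\nu(d))/\kappa+O(1/d)$. Since $du/dn\ll u/y$, the values of $u$ at $n$ and at $\nu(d)$ differ by $O(d^{-2})$, and those of $\Theta$ differ by $O(1/d)$. So \eqref{crit} equals $(n-t_\epsilon(d))/\kappa+O(1/d)$, as required. If $|n-\nu(d)|>\log^2d$, then $|mH|\gg\log d$ by monotonicity, and \eqref{crit} has the sign of $n-\nu(d)$. This settles the case $w\le1/8$.

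Now suppose that $w>1/8$, so $n<11m^2$. We must show that $J_p^{d,n}$ is not hyperbolic. Differentiating $J_p^{d,n}$ or its reciprocal polynomial shows that hyperbolicity passes from $(d,n)$ to $(d-1,n+1)$ and to $(d-1,n)$. It therefore passes to
\[n'=n+\lfloor d/2\rfloor,\qquad d'=\lfloor\sqrt{n'}/10\rfloor\le d/2.\]
But $d'$ is large, the pair $(d',n')$ has $w\le1/8$, and $n'=o(\nu(d'))$. By the first case, $J_p^{d',n'}$ is not hyperbolic.
\end{proof}

For Theorem \ref{exact} we must show that $t_\epsilon(d)$ is rarely close to an integer. Write $e(x)=e^{2\pi ix}$. We use van der Corput's estimate \cite[Theorem 5.11]{T}: if $f'''\asymp\delta$ on an interval of length $\ell\ge1$, then the sum of $e(f(d))$ over the integers of that interval is $O(\ell\delta^{1/6}+\ell^{1/2}\delta^{-1/6})$.

\begin{proof}[Proof of Theorem \ref{exact}]
By Theorem \ref{main}, for large $d$ the two sides of \eqref{formula} differ by at most $2$. They agree unless some $t_\epsilon(d)$ is within $C\frac{\log d}d$ of an integer.

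Replace $d!$ by $\Gamma(d+1)$ in \eqref{H}. Fix a large real $B$, and let $L_0\sim2\log B$ be the value of $L=1/w$ at the zero of $H$ for $d=B$. Formula \eqref{stirling} remains valid for complex $d$ and $L$ with $|d-B|\le B/2$ and $|L-L_0|\le2$. There it reads
\[H/m=\tfrac12(L-L_0)-\log(d/B)+O(1/\log B).\]
By Rouch\'e's theorem, the zero $L$ is an analytic function of $d$, with $L=L_0+2\log(d/B)+O(1/\log B)$. By \eqref{u},
\[c\big(\nu(d)+\tfrac d2-\tfrac1{24}\big)=m^2(L^2+L-1-L^{-1})=m^2(L_0^2+L_0)+4L_0d^2\log(d/B)+O(B^2).\]
Cauchy's estimates at the center of the disc now give, for large real $d$,
\begin{equation}\label{der}
\nu'''(d)\asymp\frac{\log d}d,\qquad\Theta'(d)=\frac\pi2+O\Big(\frac1{\sqrt{\log d}}\Big),\qquad\Theta'''(d)\ll\frac1{d^2}.
\end{equation}
They also show that the coefficients of $\kappa Q$ are $O(\log d)$, with derivatives $O(\frac{\log d}d)$. Hence on $[B,2B]$ we can write $t_\epsilon(d)=\nu(d)-\Phi(d,\Theta(d))$. Here $\Phi(d,\theta)$ is $2\pi$-periodic in $\theta$, with Lipschitz constants $O(\log B)$ in $\theta$ and $O(\frac{\log B}B)$ in $d$.

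Let $h\ge1$ be an integer. Split $[B,2B]$ into blocks of length $\asymp B^{2/3}$, and choose a point $d_0$ in each. By Parseval's identity, the Fourier coefficients $c_l$ of $\theta\mapsto e(-h\Phi(d_0,\theta))$ satisfy $\sum|c_l|^2=1$ and $\sum l^2|c_l|^2\ll(h\log B)^2$. The Cauchy--Schwarz inequality gives $\sum|c_l|\ll(h\log B)^{1/2}$. It also bounds the tail of the Fourier series, so that on the block
\[e(ht_\epsilon(d))=\sum_{|l|\le\sqrt B}c_l\,e\Big(h\nu(d)+\frac{l\Theta(d)}{2\pi}\Big)+O(hB^{-1/4}\log B).\]
By \eqref{der}, each phase has third derivative $\asymp hB^{-1}\log B$. Van der Corput's estimate yields
\[\sum_{B\le d<2B}e(ht_\epsilon(d))\ll(h\log B)^{2/3}B^{5/6}+hB^{3/4}\log B.\]
By the Erd\H os--Tur\'an inequality \cite[Chapter 1]{M}, the number of exceptional $d$ in $[B,2B)$ is
\[\ll B^{9/10}+\sum_{\epsilon=0,1}\ \sum_{h\le B^{1/10}}\frac1h\Big|\sum_{B\le d<2B}e(ht_\epsilon(d))\Big|\ll B^{9/10}\log B.\]
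Summing over dyadic intervals proves the first assertion.

Finally, Theorem \ref{main} gives
\[\frac{\nu(d)-N(d)}{\log d}=\frac{1+3\operatorname{dist}(\Theta,\pi\mathbb Z)^2}{\pi^2}+o(1).\]
The quantity $\Theta-\pi d/2$ tends to infinity, and by \eqref{der} its increments tend to zero. So $\Theta$ is dense modulo $\pi$ along the even integers $d$, which gives the stated set of limit points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Here $w\to0$ and $\mu\sim2d\log d$, so \eqref{slope} gives $H=-\xi^2d+o(d)$. Fix $0<s_0<1$, and put $\sigma=\sigma_0+s\sqrt{2d\sigma_0}$ with $|s|\le s_0$. Then $\sigma\sim\sigma_0\sim\lambda$. By \eqref{gamma} and Lemma \ref{sonin}(i), we have $q\sim2d/\sigma_0$ and $\gamma=(2s+o(1))\sqrt q$. Thus \eqref{prufer} becomes
\[\frac{d\vartheta}{ds}=2d\,(1+s\sin2\vartheta+o(1)),\qquad\frac{d\log R}{ds}=2d\,(s-s\cos2\vartheta+o(1)).\]
Between consecutive critical points of $P$, the angle $\vartheta$ increases by $\pi$. We have
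\[\int_0^\pi\frac{d\vartheta}{1+s\sin2\vartheta}=\frac\pi{\sqrt{1-s^2}},\qquad\int_0^\pi\frac{\cos2\vartheta\,d\vartheta}{1+s\sin2\vartheta}=0.\]
It follows that consecutive critical points are $(\pi+o(1))/(2d\sqrt{1-s^2})$ apart in $s$. With Lemma \ref{explicit}, it also follows that $R=K\exp(s^2d+o(d))$.

By Lemmas \ref{G} and \ref{transfer}, the lobe at $s$ has height $\exp((s^2-\xi^2)d+o(d))$. By Lemma \ref{sonin}(ii) and \eqref{height}, the lobes with $|s|>s_0$ have height at least $\exp((s_0^2-\xi^2)d+o(d))$. Letting $s_0\to1$, we find that the number of lobes of height less than $1$ is
\[\frac{4d}\pi\int_0^{\min\{\xi,1\}}\sqrt{1-s^2}\,ds+o(d).\]
All but $o(d)$ of them are consecutive, and consecutive lobes have opposite signs. Lemma \ref{lobes} completes the proof.
\end{proof}

\section{Bounds for general $d$}

The constants in \eqref{height} and Lemma \ref{explicit} are valid for every $d\ge6$. It remains to convert them into a bound on $n$.

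\begin{proof}[Proof of Theorem \ref{general}]
For $2\le d\le5$, the known values of $N(d)$ are less than $\nu(d)$; see the table in Section 1. Let $d\ge6$ and $n\ge\nu(d)$, so that $w<1/8$ by Lemma \ref{Hlem}. By \eqref{height} and Lemma \ref{explicit}, every lobe has height at least $e^{H-4.7/m}$. By Lemma \ref{lobes}, $J_p^{d,n}$ is therefore hyperbolic once $H\ge5/m$.

Let $\mu_d$ be the value of $\mu$ at $\nu(d)$. For $\nu(d)\le n\le\nu(d)+5\mu_d/m$, we have $\mu\le\mu_d+5c/(2m)\le1.04\mu_d$. On this interval \eqref{slope} gives $dH/dn\ge1.09/\mu\ge1/\mu_d$. Hence
\begin{equation}\label{upper}
N(d)<\nu(d)+\frac{5\mu_d}m+1.
\end{equation}

To bound $\mu_d$, we evaluate $H$ at $1/w=L:=5\log m>8$. The first two terms of \eqref{H} total at least $m(\frac L2+\frac34)$. The third is at least $-d(\log m+\frac32\log L-\frac14)$. Since $d!\ge\sqrt{2\pi}\,m^{d+1/2}e^{-m}$, the last is at least $d\log m-m$. Therefore, for $m\ge7$,
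\[H\ge\frac L2-\frac14-\frac{3d}2\log\frac Lm\ge\frac L2-\frac14-\frac32\max\{L-m,0\}>0.\]
So $1/w<L$ at $\nu(d)$, and \eqref{u} gives $\mu_d/m<L+\frac12$. By \eqref{upper},
\[N(d)<\nu(d)+25\log(d+1)+\tfrac72<\nu(d)+30\log d.\qedhere\]
\end{proof}

\end{document}
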